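# Intrinsic Magnetoresistance of Three-Dimensional Dirac Fermions in an Arbitrary Impurity Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dirac materials with a low carrier density have a quantum magnetoresistance $c_\alpha(B/2B_F)^2$, where $B_F$ is the Shubnikov–de Haas frequency. A constant level width gives $c_x=1$ across the field and $c_z=-1/4$ along it. We calculate these coefficients in closed form for any gap and any isotropic impurity potential, in the Born approximation with vertex corrections and the full field dependence of the scattering. To all orders in $B$, the field changes the phase space for momentum relaxation only at momentum transfers $0$ and $2k_f$. In classically strong fields $c_x$ is therefore $-1/2$ plus a backscattering term. For long-range impurities the relative magnetoresistivity tensor is independent of both the strength and the shape of the potential, and its transverse component is negative. For point-like impurities we also solve the longitudinal problem at every field. With well-separated Landau levels, its thermal average follows a $B\ln B$ law.

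*Introduction*—Many Dirac and Weyl materials lose resistance in a magnetic field parallel to the current and gain resistance in a perpendicular one [1]. The longitudinal effect has been traced to the chiral anomaly [2], to the slow relaxation of helicity in a gapped band [3], and to Berry curvature and orbital moments [4,5]. Wang, Fu and Shen [6] treated both orientations by summing the Kubo formula over Landau levels of constant width. They obtained

$$
\delta\rho_{\alpha\alpha}\equiv\frac{\rho_{\alpha\alpha}(B)}{\rho_0}-1=c_\alpha b^2,\qquad b=\frac{1}{(k_fl_B)^2}=\frac{B}{2B_F},\tag{1}
$$

where $k_f$ is the Fermi wave vector and $l_B$ the magnetic length. For weak scattering they found $c_x=1$ and $c_z=-1/4$, with a coefficient $c_\chi=-3/4$ for the mobility. They called the effect intrinsic because the impurities drop out.

The collision integral, however, also changes at order $b^2$. The same authors later added the vertex correction along the field, with a field-independent self-energy, and found an always negative magnetoresistance [7]. Bohra *et al.* [8] summed the longitudinal ladder for point-like impurities over all Landau levels. Their closed forms hold to leading order in the chirality mixing, and the rest of their solution is numerical. Across the field, Klier *et al.* [9] determined the scaling regimes of Weyl fermions, and Könye and Ogata [10] studied massive fermions numerically without vertex corrections. These works do not give the complete coefficients in Eq. (1).

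In this Letter we derive them for an arbitrary isotropic impurity potential. The main result is the transverse coefficient, Eq. (13), which follows from a property of the scattering phase space valid to all orders in the field. Together with the longitudinal coefficient, it shows that an impurity-independent magnetoresistance does exist. It requires long-range impurities, and its transverse component has the opposite sign to that of Ref. [6].

*Model and formulas for the resistivity*—We use the Hamiltonian of Ref. [6],

$$
H=\tau_1h+\tau_3\Delta,\qquad h=\boldsymbol\sigma\cdot\boldsymbol\Pi,\qquad h^2=\Pi^2-b\sigma_z.\tag{2}
$$

Here $\boldsymbol\Pi$ is the kinetic momentum, $\mathbf B\parallel\hat z$, and $\tau_i,\sigma_i$ are Pauli matrices. The units are $\hbar=v=k_f=1$. The Fermi level is $\mu=\sqrt{\Delta^2+k^2}$, and we abbreviate $\eta=\Delta/\mu$ and $C=\mu^2+\Delta^2$. A dot or $\partial$ means $\partial/\partial k^2$, after which $k=1$. Traces Tr are per unit volume, tr is a matrix trace, and $\int_{\mathbf q}=\int d^3q/(2\pi)^3$.

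The $n$th Landau level crosses $\mu$ at $p_z=\pm p_n$, where $p_n=\sqrt{1-2nb}$. It is a degenerate doublet for $n\ge1$. With the $n=0$ term counted at half weight, the Euler–Maclaurin formula gives

$$
\pi^2\varrho=b{\sum_n}'p_n\simeq\frac13+\frac{b^2}{12},\qquad N\equiv b{\sum_n}'\frac1{p_n}\simeq1-\frac{b^2}{12},\tag{3}
$$

where $\varrho$ is the carrier density. As in Ref. [6], the semiclassical result means the asymptotic series in $b$. The omitted terms carry Dingle factors $e^{-\pi/\chi_0B}$, where $\chi_0$ is the mobility formed from the quantum lifetime. Coefficients refer to fixed $\mu$ unless stated otherwise.

The disorder is a weak Gaussian scalar potential with a smooth isotropic correlator $w=n_i|u(q)|^2$. We regard $w$ as a function of $s=q^2/4$, which equals $\sin^2(\theta/2)$ for a scattering angle $\theta$. Let $w_*,w_*',w_*''$ be its value and derivatives at the backscattering point $s=1$, and define

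$$
m_j=\int_0^{k^2}s^jw\,ds,\qquad M=\mu^2m_1-m_2.\tag{4}
$$

Let $A=\delta(\mu-H)$, and let a tilde denote the shift $\tilde O=e^{i\mathbf q\cdot\mathbf r}Oe^{-i\mathbf q\cdot\mathbf r}$. A collision displaces the guiding center by $q_\perp/b$. When $\chi B\gg1$, with $\chi$ the transport mobility, the resulting diffusion gives [11] $\sigma_{xx}=e^2F_x/b^2$ and $\sigma_{xy}=e\varrho/B$. Hence

$$
\rho_{xx}=\frac{F_x}{e^2\varrho^2},\qquad F_\alpha=\pi\int_{\mathbf q}w\,q_\alpha^2S(\mathbf q),\qquad S=\mathrm{Tr}\,A\tilde A.\tag{5}
$$

The weight $q_x^2$ contains the vertex correction. The condition $\chi B\gg1$ is compatible with the semiclassical regime $\chi_0B<1$ whenever small-angle scattering limits the lifetime, since then $\chi\gg\chi_0$. We remove the condition below for massless fermions.

Along the field, the density matrix changes in proportion to $Af$, where $f$ is a Hermitian matrix in each doublet that depends on $n$ and $p_z$. The Born kinetic equation is equivalent to the variational principle [12]

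$$
\frac{\sigma_{zz}}{e^2}=\max_f\big[2\,\mathrm{Tr}(Av_zf)-Q(f)\big],\qquad Q(f)=\pi\int_{\mathbf q}w\,\mathrm{Tr}\big[A(f-\tilde f)\tilde A(f-\tilde f)\big].\tag{6}
$$

This needs no condition on $\chi B$. The real part of the self-energy adds a commutator to the kinetic equation. That commutator is $O(b)$ and annihilates spin-independent $f$, so it first affects $\sigma_{zz}$ at order $b^4$.

*Intrinsic transverse magnetoresistivity*—Write $A=(\mu+H)D$ with $D=\delta(k^2-h^2)$. The trace over $\tau_i$ gives $S=2\,\mathrm{Tr}[CD\tilde D+hD\tilde h\tilde D]$. Since $h-\tilde h=\boldsymbol\sigma\cdot\mathbf q$ and $h^2D=D$,

$$
\mathrm{Tr}[D\,\boldsymbol\sigma\cdot\mathbf q\,\tilde D\,\boldsymbol\sigma\cdot\mathbf q]=2\,\mathrm{Tr}[D\tilde D-hD\tilde h\tilde D].
$$

The real-space kernel of $D$ is $d_0(\mathbf r)+\sigma_zd_1(\mathbf r)$, times a gauge phase that cancels in $S$. If $I_j(\mathbf q)$ is the Fourier transform of $d_j^2$, we obtain the exact relation

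$$
S=8(\mu^2-s)(I_0+I_1)+4q_\perp^2I_1.\tag{7}
$$

The Laplace transform of $d_0+\sigma_zd_1$ with respect to $k^2$ is Schwinger's kernel of $e^{-th^2}$ [13],

$$
\frac{bt\,(\coth bt+\sigma_z)}{(4\pi t)^{3/2}}\exp\Big[-\frac{z^2}{4t}-\frac{br_\perp^2}{4}\coth bt\Big].\tag{8}
$$

Expand it in $b$. Every correction is the zero-field kernel times a polynomial in $r_\perp^2$ and $t$, with at least one factor of $t$. Each $t$ becomes $\partial$ under the inverse transform. With $g=\sin(kr)/4\pi^2r$,

$$
d_0=g+b^2\Big(\frac{\ddot g}{3}-\frac{r_\perp^2\dot g}{12}\Big)+\cdots,\qquad d_1=b\dot g+\cdots.\tag{9}
$$

The Fourier transform of $g(k_1)g(k_2)$ is the convolution of two spherical shells:

$$
J=\frac1{16\pi^2q}\quad\text{for }|k_1-k_2|<q<k_1+k_2,\qquad J=0\ \text{otherwise}.\tag{10}
$$

Its value inside this interval does not depend on the radii. Every field correction to $I_j$ contains a derivative with respect to a radius, followed by powers of $\nabla_\perp^2$ in $\mathbf q$. It follows that **every term of order $b^m$, $m\ge1$, in $S(\mathbf q)$ is a distribution supported at $q=0$ and $q=2k_f$.** Scattering through any intermediate angle contributes to $F_\alpha$ exactly as it does without a field.

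For the second order we use $2g\ddot g=\partial^2g^2-2\dot g^2$ and

$$
\dot g^2=\tfrac14\partial^2g^2+\tfrac18\partial g^2+\text{const}.
$$

The constant produces $\delta(\mathbf q)$, which the weight $q_\alpha^2$ removes. Setting $k_1=k_2=k$ in $J$, we are left with

$$
I_0+I_1=J+\frac{b^2}{24}\big(10\ddot J+\dot J+2\nabla_\perp^2\dot J\big),\qquad I_1=\frac{b^2}{8}\big(2\ddot J+\dot J\big).\tag{11}
$$

For a function $\Phi(\mathbf q)$ with angular average $\overline\Phi(s)$, one has $16\pi^4\int_{\mathbf q}\Phi J=\int_0^{k^2}\overline\Phi\,ds$. Thus $\dot J$ and $\ddot J$ pick out $\overline\Phi(1)$ and $\overline\Phi{}'(1)$. Put $\psi=(\mu^2-s)w$. The required averages are $\overline{q_\alpha^2}=4s/3$, $\overline{q_x^2q_\perp^2}=2\,\overline{q_z^2q_\perp^2}=64s^2/15$ and, at $s=1$,

$$
\overline{\nabla_\perp^2(q_x^2\psi)}=2\psi+4\psi'+\tfrac{16}{15}\psi'',\qquad \overline{\nabla_\perp^2(q_z^2\psi)}=\tfrac43\psi'+\tfrac8{15}\psi''.
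$$

They give $F_\alpha=(2M/3\pi^3)(1+\beta_\alpha b^2)$, where

$$
\begin{aligned}
M\beta_x&=\big[\tfrac7{12}\psi+\tfrac23\psi'+\tfrac1{15}\psi''+w+\tfrac25w'\big]_{s=1},\\
M\beta_z&=\big[\tfrac{11}{24}\psi+\tfrac12\psi'+\tfrac1{30}\psi''+\tfrac12w+\tfrac15w'\big]_{s=1}.
\end{aligned}\tag{12}
$$

The zero-field resistivity is $\rho_0=6\pi M/e^2$. By Eq. (3), $\varrho^{-2}$ contributes the factor $1-b^2/2$, so

$$
\boxed{\,c_x=-\frac12+\frac{\Delta^2(35w_*+40w_*'+4w_*'')+20w_*+16w_*'}{60M}\,}\tag{13}
$$

The mobility $\chi=1/e\varrho\rho_{xx}$ has the coefficient $c_\chi=-c_x-1/4$. If the density is held fixed instead, $k^2$ shifts by $-b^2/6$. This adds $1/2-(m_1+\Delta^2w_*)/6M$ to both $c_x$ and $c_z$.

For a potential of range $d$, the curvature of the orbit might be expected to give a large term of order $(k_fd)^2b^2$. Such a term would come from $q=0$, and Eq. (11) shows that it is absent.

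*Intrinsic longitudinal magnetoresistivity*—Let $\Delta>0$. We have $Q(p_z)=F_z$ and $\mathrm{Tr}(Av_zp_z)=\varrho$. Substituting $f=\lambda p_z+\phi$ with $\lambda=\varrho/F_z$ into Eq. (6) gives

$$
\begin{aligned}
\sigma_{zz}/e^2&=\varrho^2/F_z+\max_\phi\,[2r(\phi)-Q(\phi)],\\
r(\phi)&=\mathrm{Tr}(Av_z\phi)-2\pi\lambda\int_{\mathbf q}w\,q_z\,\mathrm{Tr}(A\phi\tilde A).
\end{aligned}\tag{14}
$$

The residual $r$ vanishes at $b=0$. We therefore need $r$ only to first order, and $Q$ only at zero field. A spin-independent $\phi$ has $r=O(b^2)$ and can be dropped.

The traceless operators in a doublet are $h$, $a=\frac12\{H,\sigma_z\}=\Delta\tau_3\sigma_z+\tau_1p_z$, and $i[h,a]$. Consider the product of time reversal, inversion and a reflection in a plane containing $\mathbf B$. Under this symmetry $v_z,p_z,h,a$ are even and $i[h,a]$ is odd, so the last one decouples. Hence $\phi=\varphi_0(p)h+\varphi_1(p)a$, where $p\equiv p_z$.

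Put $\delta=\delta(k^2-\mathbf p^2)$. To first order, the Wigner functions of $D$ and $hD$ are $\delta+b\sigma_z\dot\delta$ and $\boldsymbol\sigma\cdot\mathbf p\,\delta+bp\dot\delta$. The second follows from $hD=\frac12\{h,D\}$, in which the first-order gradient terms cancel. We also have

$$
Ah=(\mu+\tau_3\Delta)hD+\tau_1D,\qquad Aa=\Delta(\mu\tau_3+\Delta)\sigma_zD+p(\mu\tau_1+h)D,
$$

apart from a term proportional to $\tau_2$ that does not contribute. The traces of the Wigner functions are then

$$
\begin{aligned}
\mathrm{tr}\,Ah&=4b\mu p\,\dot\delta,&\mathrm{tr}\,Ah\tilde A&=4b(2\mu^2p-q_z)\,\partial(\delta\tilde\delta),\\
\mathrm{tr}\,Aa&=4b(\Delta^2+p^2)\dot\delta,&\mathrm{tr}\,Aa\tilde A&=4b\mu(2\Delta^2+2p^2-pq_z)\,\partial(\delta\tilde\delta).
\end{aligned}\tag{15}
$$

Averaging over the azimuth of the final momentum gives $4\pi^2\int_{\mathbf q}w\tilde\delta q_z=2pZ$ and $4\pi^2\int_{\mathbf q}w\tilde\delta q_z^2=K$, where

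$$
Z=m_1/k^3,\qquad K=2(k^2-p^2)Z+(6p^2-2k^2)\,m_2/k^5.
$$

On the Fermi surface $v_z=p/\mu$, and $\lambda=\pi/2M$ at zero field. Therefore

$$
r=\frac b{2\pi^2}\,\partial\!\int_{-k}^k\!dp\,\Big\{\varphi_0\Big[p^2-\frac{4\mu^2p^2Z-K}{4M}\Big]+\frac{\varphi_1p}{\mu}\Big[\Delta^2+p^2-\mu^2\frac{4(\Delta^2+p^2)Z-K}{4M}\Big]\Big\},\tag{16}
$$

where $\partial$ acts only on $Z$, $K$ and the limits. Both square brackets vanish at $p=\pm1$. What remains involves

$$
\dot Z=w_*-\tfrac32m_1,\qquad \dot K=4p^2w_*+(3p^2-1)m_1+(3-15p^2)m_2.
$$

At zero field $\phi$ describes a rest-frame spin polarization

$$
\boldsymbol\xi=(\varphi_0+\mu p\varphi_1)\hat{\mathbf p}+\Delta\varphi_1\hat z_\perp,\qquad \hat z_\perp=\hat z-p\hat{\mathbf p}.
$$

Only three harmonics occur in Eq. (16). They are the helicity $\boldsymbol\xi_0=\hat{\mathbf p}$, of total angular momentum zero, and the pair $\boldsymbol\xi_1=P_2(p)\hat{\mathbf p}$, $\boldsymbol\xi_2=p\hat z_\perp$, of total angular momentum two. For these,

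$$
\begin{gathered}
r(\boldsymbol\xi_0)=\frac b{2\pi^2}\Big(1-\frac{2\Delta^2w_*}{3M}\Big),\qquad r(\boldsymbol\xi_{1,2})=-\frac{b\,U_{1,2}}{30\pi^2M},\\
U_1=4\Delta^2w_*-(6\mu^2+3)m_1+15m_2,\qquad U_2=\mu\Delta(4w_*-6m_1).
\end{gathered}\tag{17}
$$

In the helicity frames the Born amplitude is $\cos(\theta/2)+i\eta\sin(\theta/2)\sigma_n$, with $n$ normal to the scattering plane. It applies a rotation $\mathsf R$ that makes the spin lag the momentum by an angle $\Omega$, where

$$
(\mu^2-s)\cos\Omega=\mu^2-Cs,\qquad (\mu^2-s)\sin\Omega=\mu\Delta\sin\theta.
$$

Hence $Q=\pi^{-3}\int_0^1ds\,\psi\,\langle\boldsymbol\xi^2-\tilde{\boldsymbol\xi}\cdot\mathsf R\boldsymbol\xi\rangle$, averaged over orientations at fixed $\theta$. This gives $Q(\boldsymbol\xi_0)=2\Delta^2m_1/\pi^3$.

For the other two harmonics, note that $\boldsymbol\xi_2$ is one third of the gradient of $P_2$ on the sphere. We differentiate the addition theorem $\langle P_2(p)P_2(\tilde p)\rangle=P_2(\cos\theta)/5$. The in-plane and normal components of $\boldsymbol\xi_2$ then have correlations $\cos2\theta/15$ and $\cos\theta/15$. The correlation of $P_2(p)$ with the in-plane component of $\tilde{\boldsymbol\xi}_2$ is $-\sin\theta\cos\theta/5$. The block of $Q$ is therefore $L/5\pi^3$, with

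$$
\begin{aligned}
L_{11}&=\int_0^1ds\,w\,\big[\mu^2-s-(\mu^2-Cs)P_2(\cos\theta)\big],\\
L_{12}&=-\mu\Delta\int_0^1ds\,w\sin^2\theta\cos\theta,\\
L_{22}&=\frac13\int_0^1ds\,w\,\big[(\mu^2-s)(2-\cos\theta)-(\mu^2-Cs)\cos2\theta\big].
\end{aligned}\tag{18}
$$

The maximum in Eq. (14) equals $r^TQ^{-1}r$. Combining it with $\beta_z$ from Eq. (12),

$$
\boxed{\,c_z=-\frac12+\frac{\Delta^2(55w_*+60w_*'+4w_*'')+16w_*'}{120M}-\frac{(3M-2\Delta^2w_*)^2}{12\Delta^2m_1M}-\frac{U^TL^{-1}U}{30M}\,}\tag{19}
$$

For a small gap the third term dominates. It tends to the known anomaly result $-3\tau_h/4\tau_{\rm tr}$ [2,3], where $\tau_h/\tau_{\rm tr}=M/\Delta^2m_1$ is the ratio of the helicity and transport times.

*Long-range and point-like impurities*—For a long-range potential, $m_1$ is much larger than $m_2$, $w_*$, $|w_*'|$ and $|w_*''|$. In units of $M\simeq\mu^2m_1$ we then have $U=-(9-3\eta^2,\,6\eta)$, $L_{11}=6+2\eta^2$, $L_{12}=-4\eta$ and $L_{22}=2(5+\eta^2)/3$. The potential cancels completely:

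$$
c_x=-\frac12,\qquad c_\chi=\frac14,\qquad c_z-c_x=-\frac3{4\eta^2}-\frac{3(45+87\eta^2-13\eta^4+\eta^6)}{20(15-4\eta^2+\eta^4)}.\tag{20}
$$

At fixed density $c_x=-(1-\eta^2)/6$, and $c_z-c_x$ is unchanged. Screened Coulomb impurities, $w\propto(s+s_0)^{-2}$, approach these values with corrections of order $1/\ln(1/s_0)$.

The limit $\eta\to1$ provides a check. The two spin species then conduct independently, with $k^2=1\pm b$. The ratio $\rho_{zz}/\rho_{xx}$ is $\langle k^3\rangle^2/\langle k^6\rangle=1-9b^2/4$, averaged over the two species, in agreement with Eq. (20).

For the point-like impurities of Ref. [6], $w$ is constant. Taking $w=1$ gives $M=(3C-1)/12$, $U=(C/2,\mu\Delta)$ and $L=\mathrm{diag}(C/2,C/3)$, so

$$
c_x=\frac{2C+1}{3C-1},\qquad c_z=\frac1{3C-1}\Big(\frac C2+\frac3{10C}-\frac C{C-1}\Big),\qquad C=\frac{1+\eta^2}{1-\eta^2}.\tag{21}
$$

As the gap grows, $c_x$ falls from $3/2$ to $2/3$. The longitudinal coefficient becomes positive above $\eta\approx0.69$ and tends to $1/6$. The negative sign found in Refs. [6,7] thus does not hold at every gap. A related reversal is known for Weyl nodes with strong intervalley scattering [5].

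For $\Delta=0$ the transverse result extends to all $\chi B$. Let the carriers drift with velocity $\mathbf v_d\perp\mathbf B$. The distribution $\mathbf v_d\cdot\boldsymbol\Pi$ is stationary in the clean system when the Hall field balances the Lorentz force, and the friction on it is set by $F_x$. As in Eq. (14), there remains a residual linear in $\mathbf v_d$ and $\mathbf B$.

Because chirality is conserved, the available modes are $Y_{lm}$ and $hY_{lm}$. Apart from the drift itself, rotation and inversion symmetry allow only $hY_{lm}$ with $l=0,2$. The $l=0$ source is proportional to $\mathbf v_d\cdot\mathbf B$ and vanishes. The $l=2$ source follows from the longitudinal one by replacing $P_2(p)$ with $\frac32p\,(\hat{\mathbf p}\cdot\hat{\mathbf v}_d)$, which multiplies its squared norm by $3/4$. This mode has $|m|=1$ and precesses at the cyclotron frequency $\omega_c$. Its relaxation rate $L_{11}/(2M\tau_{\rm tr})$ therefore acquires an imaginary part $\pm\omega_c$, and

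$$
c_x(\chi B)=c_x-\frac{U_1^2}{40ML_{11}}\,\frac1{1+(2M\chi B/L_{11})^2}.\tag{22}
$$

For point-like impurities this is $\frac32-\frac3{40}[1+(2\chi B/3)^2]^{-1}$. For long-range impurities it is $-\frac12-\frac{27}{80}[1+(\chi B/3)^2]^{-1}$, which is negative at every $\chi B$.

*Magnetoconductivity for separated Landau levels*—If the scattering strength is sent to zero at fixed $B$, the Dingle factors tend to one and the power series no longer suffices. For constant $w$ and $\Delta>0$ we can solve Eq. (6) without expanding in $b$. The spin-dependent real part of the self-energy vanishes here, since it is proportional to the principal value of $\int dp/(1-p^2)$.

Put $\epsilon=b/2$. The out-scattering matrix is $2\pi w\int_{\mathbf p}A$, with $4\pi^2\int_{\mathbf p}A=(\mu+\tau_3\Delta)(N+\epsilon\sigma_z)$. By the symmetries used above, the sum of the driving and in-scattering terms has the form

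$$
\frac{v_z}{2\pi w}+\int_{\mathbf p}Af=y_1\tau_1\sigma_z+y_2\tau_1.
$$

An operator $O$ projects onto a doublet as $\{H,O\}/2\mu$. The kinetic equation therefore reads

$$
\tfrac12\{CN+\epsilon G,\,f\}=4\pi^2(y_1p+y_2h),\qquad G=2\mu a-ph.\tag{23}
$$

From $h^2=1$, $a^2=\Delta^2+p^2$ and $\{h,a\}=2\mu p$ we get $G^2=C^2-2nb$ and $\{G,h\}=2Cp$. Separating the trace of Eq. (23) from its traceless part gives $f=4\pi^2(f_0+f_1)$, with

$$
f_0=\frac{Cp\,(Ny_1-\epsilon y_2)}{C^2N^2-\epsilon^2G^2},\qquad f_1=\frac{y_2h-\epsilon Gf_0}{CN}.
$$

In the $n=0$ level, $h=p=\pm1$ and $G=C$. Summing over levels, the two components of $\int_{\mathbf p}Af$ are $\Lambda y$, where the symmetric matrix $\Lambda$ is defined below. Self-consistency then gives

$$
\begin{gathered}
\sigma_{zz}=\frac{2e^2}{\pi w}\big[\Lambda(1-\Lambda)^{-1}\big]_{11},\qquad W=b\sum_{n\ge1}\frac{p_n}{N^2-\epsilon^2(1-2nb/C^2)},\\
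C\,y^T\Lambda y=\frac{N-\epsilon}Ny_2^2+\frac WN(Ny_1-\epsilon y_2)^2+\frac{\epsilon\,(y_1+y_2)^2}{N+\epsilon}.
\end{gathered}\tag{24}
$$

This holds for any gap and any number of occupied levels. In the quantum limit, $W=0$ and $N=\epsilon$, and it reduces to the one-dimensional backscattering result $e^2/2\pi w\Delta^2$. Its power series has

$$
C\Lambda_{11}\simeq\frac13-b^2\Big(\frac1{18}+\frac1{30C^2}\Big),\qquad C\Lambda_{12}\simeq\frac b3,\qquad C\Lambda_{22}\simeq1.
$$

These reproduce $c_z$ in Eq. (21), which checks Eq. (19) by an independent route.

We now keep the oscillations. Let $\nu$ be the fractional part of $1/2b$, and let $\zeta$ be the Hurwitz function. Then $N=1+u+O(b^2)$ with $u=\sqrt\epsilon\,\zeta(\frac12,\nu)$, while $\pi^2\varrho=\frac13+O(b^{3/2})$. Uniformly in $\nu$, Eq. (24) gives $3CN\Lambda_{11}=1+O(b^{3/2})$, $\Lambda_{12}=O(b/N)$ and $C\Lambda_{22}=1+O(b^2)$. Consequently

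$$
\rho_0\sigma_{zz}=\frac{1+O(b^{3/2})}{1+\kappa u},\qquad \kappa=\frac{3C}{3C-1}.
$$

For $\omega_c\ll k_BT\ll\mu-\Delta$, thermal smearing averages this over $\nu$. The mean of $u$ is zero, so the relative change of the conductivity is the mean of $\kappa^2u^2/(1+\kappa u)$.

We use the integral [14]

$$
\int_0^1\zeta(z,\nu)^2d\nu=2\Gamma(1-z)^2(2\pi)^{2z-2}\zeta(2-2z),\qquad z<\tfrac12.
$$

Subtracting $1/(1-2z)$ and letting $z\to\frac12$ gives $\int_0^1[\zeta(\frac12,\nu)^2-\nu^{-1}]\,d\nu=-\ln8\pi$. The singular part $\nu^{-1/2}$ of $\zeta$ contributes

$$
\int_0^1\frac{d\nu}{\nu+\kappa\sqrt{\epsilon\nu}}=2\ln\Big(1+\frac1{\kappa\sqrt\epsilon}\Big).
$$

The difference between the full integrand and its singular part converges by dominated convergence. Adding the two pieces,

$$
\delta\rho_{zz}=-\frac{\kappa^2}2\,b\,\ln\frac1{4\pi\kappa^2b}+o(b).\tag{25}
$$

This magnetoresistance is negative at every nonzero gap, independent of the impurity strength, and asymptotically larger than any $b^2$ term. It needs no chiral anomaly. The underlying mechanism is known from parabolic bands, where the square of the density-of-states oscillation has a nonoscillating part [15] and Landau quantization can lower the longitudinal resistance [16]. Equation (25) gives its coefficient and logarithmic constant for Dirac fermions.

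*Discussions*—With a constant lifetime $\tau$ one has $\sigma_{zz}=e^2\varrho\tau/\mu$. The value $c_z=-1/4$ of Ref. [6] is then the density increase in Eq. (3). Equations (13) and (19) show that the scattering strength still cancels in a conserving theory, while the shape of the potential generally remains. Across the field, the shape enters the numerator only through $q=2k_f$, so the sign of $c_x$ tests the importance of backscattering.

For a field at an angle $\varphi$ to the current, the planar Hall resistivity is $\frac12\rho_0(c_z-c_x)b^2\sin2\varphi$. For long-range impurities, Eq. (20) fixes this amplitude in terms of $B_F$ and $\Delta/\mu$ alone, whether the density or the Fermi level is held constant. At $\Delta/\mu=1/2$ it gives $c_z-c_x\approx-3.7$, compared with $-5/4$ in Ref. [6].

These results belong to Born kinetic theory for the Hamiltonian (2). They omit interactions, any additional Zeeman term, weak localization and classical memory effects [17]. For $\Delta\ne0$ we have not determined $c_x$ at $\chi B\lesssim1$, where a spin Hall coupling of higher order in the disorder also enters. In that range $b^2\lesssim(k_f\ell)^{-2}$, with $\ell$ the transport mean free path, so the quadratic term is no larger than the expected interference corrections. The natural setting for Eq. (20) is a low-density sample in which charged impurities make the transport time much longer than the quantum lifetime.
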